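\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Tropical $\zeta$-function and affine surface area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the first singularity of the tropical $\zeta$-function of a convex body in $\R^n$, for every $n\geq2$. If the boundary is of class $C^{2,\alpha}$ and has positive curvature, this singularity is a simple pole at $n(n-1)/(n+1)$, and the residue is a universal multiple of the affine surface area. This proves the residue formula conjectured by N.~Kalinin, E.~Lupercio and M.~Shkolnikov \cite{KLS}. For an arbitrary convex body, the same formula holds as a one-sided limit for almost every lattice. It may fail on a residual set of lattices.
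\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The tropical $\zeta$-function measures how a convex body is approximated by half-spaces with integer normals. Let $K\subset\R^n$, $n\geq2$, be a convex body with support function $h_K$, and let $\Lambda\subset\R^n$ be a lattice of covolume $1$. The tropical distance from an interior point $x$ to the boundary of $K$ is
\begin{equation}\label{rho def}
\rho_{K,\Lambda}(x):=\min_{m\in\Lambda\setminus\{0\}}\big(h_K(m)-\langle m,x\rangle\big).
\end{equation}
This concave piecewise affine function and its level sets (the tropical wave fronts) were studied in \cite{KS,MS}. The tropical $\zeta$-function, introduced in \cite{KLS} for $\Lambda=\Z^n$, is
\begin{equation}\label{Z def}
Z_{K,\Lambda}(s):=\int_K\rho_{K,\Lambda}(x)^{s-n}dx.
\end{equation}
Changing the lattice amounts to replacing $K$ by its image under an element of $SL_n(\R)$.

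The function $Z_{K,\Z^n}$ is invariant under $SL_n(\Z)$, but not under $SL_n(\R)$. Nevertheless, its first singularity is expected to detect an invariant of the larger group, namely the affine (or equiaffine) surface area
\begin{equation}\label{as def}
\as(K):=\int_{\partial K}\kappa^{1/(n+1)}dS.
\end{equation}
Here $\kappa$ is the Gauss curvature, which exists almost everywhere on the boundary of any convex body.

In \cite{KLS}, this was proved for $n=2$, provided that the boundary is of class $C^3$ and has nonvanishing curvature. The first pole is then at $s=2/3$, and its residue is proportional to $\as(K)$. The proof uses a Dirichlet series indexed by Farey pairs, which is specific to the plane. It is conjectured in \cite[Remark 3.7]{KLS} that, for sufficiently smooth bodies of nonvanishing curvature, the residue at the first pole is proportional to $\as(K)$ in every dimension. The same remark records that even the continuation to the left of $s=n-1$ is an open question. The later preprints \cite{Periodic} and \cite{Polytopes} are devoted to periodic convex curves and to polytopes with rational facet normals.

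In Theorem \ref{main smooth}, we locate the pole and prove the conjectured formula. If $\partial K$ is of class $C^{2,\alpha}$, $\alpha>0$, and has positive curvature, then, for every lattice $\Lambda$, the function $Z_{K,\Lambda}$ continues meromorphically across the line $\Re s=\sigma$, where
$$\sigma:=\frac{n(n-1)}{n+1}.$$
Its only pole in a half-plane $\Re s>\sigma-\eta$ is a simple pole at $\sigma$, and
\begin{equation}\label{residue formula}
\operatorname*{Res}_{s=\sigma}Z_{K,\Lambda}(s)=c_n\as(K).
\end{equation}
The constant $c_n>0$ is the integral \eqref{cn def} over the space of lattices. We make no attempt to optimise $\eta>0$.

The right hand side of \eqref{residue formula} makes sense without any smoothness. In Theorem \ref{main generic}, we show that
\begin{equation}\label{limit formula}
\lim_{s\downarrow\sigma}(s-\sigma)Z_{K,\Lambda}(s)=c_n\as(K)
\end{equation}
for \emph{every} convex body $K$ and almost every lattice $\Lambda$. To our knowledge, this is new in the plane as well. Theorem \ref{counterexample} shows that the exceptional set of lattices may be residual, even for a strictly convex body with real analytic boundary. We also obtain the asymptotics of the lattice surface area of the wave fronts (Corollary \ref{fronts}).

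The exponent $\sigma$ is familiar from the theory of integer convex hulls \cite{BL}, where averaging over lattices was used in \cite{BM}. Our starting point is that $\rho_{K,\Lambda}(x)\leq t$ exactly when the dilated polar body $t(K-x)^{\circ}$ contains a nonzero lattice point. In Section \ref{mean section}, we average the volume of the set $\{\rho_{K,\Lambda}\leq t\}$ over all lattices. There we follow the method developed for floating bodies and Santal\'o regions in \cite{SW,MW}. In Section \ref{generic section}, we show that this volume is concentrated near its mean. The reason is that polar bodies of different shapes give almost independent events, while each shape occurs only on a small set of points $x$. The latter fact is proved by a gradient map argument of the kind used in \cite{Klartag}. The passage from a variance bound to almost every lattice goes back to \cite{Schmidt}. In Section \ref{smooth section}, we pass to every lattice by averaging over a small neighbourhood. This is a form of the thickening argument of Margulis (see \cite{KM96}), which we base on a comparison inequality for $\rho_{K,\Lambda}$.

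\section{Definitions and notations}\label{defs}

Throughout, $n\geq2$ and
$$p:=\frac{2n}{n+1}=n-\sigma.$$
We write $|P|$ for the Lebesgue measure of a set $P\subset\R^n$, $B$ for the closed unit ball and $\omega_n$ for $|B|$. The operator norm of a matrix is denoted by $\|\cdot\|$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $n$ and $K$.

A convex body is a compact convex set with nonempty interior. We refer to \cite{Schneider} for standard facts on convex bodies. Translating $K$ does not change \eqref{Z def}, and so we always assume that
$$r_0B\subset K\subset R_0B,\qquad 0<r_0\leq R_0.$$
For $x\in\inte K$, the polar body of $K$ with respect to $x$ is
$$K^x:=(K-x)^{\circ}=\{m\in\R^n:\ h_K(m)-\langle m,x\rangle\leq1\}.$$

By Alexandrov's theorem, almost every $b\in\partial K$ is a \emph{normal point}. This means that $K$ has a unique outer unit normal $N=N(b)$ at $b$ and coincides near $b$ with a set
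$$\{b+y-zN:\ y\in N^{\perp},\ z\geq f(y)\},\qquad f(y)=\tfrac12\langle Q_by,y\rangle+o(|y|^2).$$
Here $Q_b\geq0$ is a symmetric operator on $N^{\perp}$. The curvature in \eqref{as def} is $\kappa(b)=\det Q_b$. We use the polar coordinates
\begin{equation}\label{polar}
\int_K\varphi(x)dx=\int_{\partial K}\langle b,N\rangle\int_0^1\varphi((1-\tau)b)(1-\tau)^{n-1}d\tau\,dS(b).
\end{equation}

We say that $K$ is of class $C^2_+$ (respectively, $C^{2,\alpha}_+$, $0<\alpha\leq1$) if $\partial K$ is of class $C^2$ (respectively, $C^{2,\alpha}$) and $\kappa>0$ everywhere. In this case, $h_K$ has the same smoothness on $\R^n\setminus\{0\}$, and $\nabla h_K(N(b))=b$. The Hessian $D^2h_K(N)$ vanishes on $N$ and equals $Q_b^{-1}$ on $N^{\perp}$.

Let $G=SL_n(\R)$. Let $X=G/SL_n(\Z)$ be the space of lattices of covolume $1$, with its $G$-invariant probability measure $\mu$. For a Borel set $P\subset\R^n$, let $I_P(\Lambda)=1$ if $P$ contains a nonzero point of $\Lambda$, and let $I_P(\Lambda)=0$ otherwise. Set
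$$\nu(P):=\int_XI_Pd\mu.$$
Clearly, $\nu(gP)=\nu(P)$ for $g\in G$. Covariances are taken with respect to $\mu$.

The function $\rho_{K,\Lambda}(x)$ is positive and continuous in $(x,\Lambda)\in\inte K\times X$. For a fixed $\Lambda$, it is bounded and concave. Its distribution function and the mean value of the latter are
\begin{equation}\label{d def}
d_{K,\Lambda}(t):=|\{\rho_{K,\Lambda}\leq t\}|=\int_KI_{tK^x}(\Lambda)dx,\qquad \bar d_K(t):=\int_K\nu(tK^x)dx.
\end{equation}
Since $h_{g^TK}(m)=h_K(gm)$, we have
\begin{equation}\label{equivariance}
d_{g^TK,\Lambda}=d_{K,g\Lambda},\qquad g\in G.
\end{equation}

Finally, let $B_0=e_n+B$ be a unit ball whose boundary passes through the origin. The least $r$ for which $rB_0$ contains a nonzero point of $\Lambda$ is
$$\ell(\Lambda):=\min\Big\{\frac{|m|^2}{2m_n}:\ m\in\Lambda,\ m_n>0\Big\}.$$
We set
\begin{equation}\label{cn def}
a_n:=\frac12\int_X\ell^{-p}d\mu=\frac12\int_0^{\infty}\nu(w^{-1/p}B_0)dw,\qquad c_n:=pa_n.
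\end{equation}

\section{Preliminary results}\label{prelim}

Besides standard convexity, our proofs rely on three known theorems. The first one is the mean value theorem of Siegel \cite{Siegel}.

\begin{thm}\label{siegel}
For every Borel set $P\subset\R^n$, we have
$$\int_X\#\big(P\cap(\Lambda\setminus\{0\})\big)d\mu(\Lambda)=|P|.$$
\end{thm}

Since $|I_P-I_{P'}|\leq I_{P\triangle P'}$, it follows that
\begin{equation}\label{siegel bounds}
\nu(P)\leq\min\{1,|P|\},\qquad \|I_P-I_{P'}\|_{L_1(X)}\leq|P\triangle P'|.
\end{equation}
In particular, $0<a_n<\infty$, because $n/p=(n+1)/2>1$.

The second one is the quantitative mixing of the action of $G$ on $X$ (see \cite[Corollary 3.5]{KM99}). Fix a basis of the Lie algebra of $G$. For a smooth function $\varphi$ on $X$, let $\mathcal S_l(\varphi)$ be the sum of the $L_2$-norms of its derivatives of order at most $l$.

\begin{thm}\label{mixing}
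There exist $\beta_0>0$, $l\in\mathbb N$ and $C$, depending only on $n$, such that
$$|\Cov(\varphi(g\,\cdot),\psi)|\leq C\|g\|^{-\beta_0}\mathcal S_l(\varphi)\mathcal S_l(\psi)$$
for every $g\in G$ and all smooth $\varphi,\psi$ whose derivatives of all orders belong to $L_2(X)$.
\end{thm}

The third one is due to Sch\"utt and Werner \cite{SW}. For $b\in\partial K$, let $r(b)$ be the largest radius of a ball which is contained in $K$ and contains $b$.

\begin{thm}\label{rolling}
For every convex body $K$ and every $0<\gamma<1$, we have
$$\int_{\partial K}r(b)^{-\gamma}dS(b)<\infty.$$
\end{thm}

The following lemma reduces statements on the $\zeta$-function to statements on the distribution function.

\begin{lem}\label{mellin}
Suppose that $d_{K,\Lambda}(t)=t^p(a+e(t))$, where $e(t)\to0$ as $t\to0$.
\begin{enumerate}[i)]
\item The integral \eqref{Z def} converges absolutely for $\Re s>\sigma$, and $(s-\sigma)Z_{K,\Lambda}(s)\to pa$ as $s\downarrow\sigma$.
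\item If $e(t)=O(t^{\eta})$, then $Z_{K,\Lambda}(s)-pa/(s-\sigma)$ extends holomorphically to $\Re s>\sigma-\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $T\geq\sup\rho_{K,\Lambda}$. We have $\rho^{s-n}=T^{s-n}+(n-s)\int_{\rho}^Tt^{s-n-1}dt$. For $\Re s>\sigma$, Fubini's theorem gives
\begin{equation}\label{mellin formula}
Z_{K,\Lambda}(s)=|K|T^{s-n}+(n-s)\int_0^Tt^{s-n-1}d_{K,\Lambda}(t)dt.
\end{equation}
The last integral equals
$$\frac{aT^{s-\sigma}}{s-\sigma}+\int_0^Tt^{s-\sigma-1}e(t)dt.$$
Both assertions follow, since $n-\sigma=p$.
\end{proof}

\section{The mean value over all lattices}\label{mean section}

In this section, we find the asymptotics of $\bar d_K$. We first bound the volumes of the polar bodies (compare \cite{MW}).

\begin{lem}\label{polar volume}
Let $K$ be a convex body. If $b\in\partial K$ and $r(b)>0$, then
\begin{equation}\label{pointwise polar}
|K^{(1-\tau)b}|\leq Cr(b)^{-(n-1)/2}\tau^{-(n+1)/2},\qquad 0<\tau\leq1.
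\end{equation}
For every $v>0$, we have
\begin{equation}\label{weak type}
|\{x:\ |K^x|\geq v\}|\leq Cv^{-2/(n+1)},\qquad \int_{|K^x|\leq v}|K^x|dx\leq Cv^{(n-1)/(n+1)}.
\end{equation}
\end{lem}
\begin{proof}
Set $x=(1-\tau)b$ and $r=r(b)$. The body $K$ contains the ball $z+rB$, where $z=b-rN$. Note that $\langle b,N\rangle\geq r_0$. If $\tau\leq rr_0R_0^{-2}$, then
$$r^2-|x-z|^2=2r\tau\langle b,N\rangle-\tau^2|b|^2\geq rr_0\tau.$$
Hence,
$$|K^x|\leq|(z+rB)^x|=\omega_nr(r^2-|x-z|^2)^{-(n+1)/2}\leq Cr^{-(n-1)/2}\tau^{-(n+1)/2}.$$
If $\tau>rr_0R_0^{-2}$, we use the inclusion $x+\tau r_0B\subset K$. It gives $|K^x|\leq C\tau^{-n}$, which again implies \eqref{pointwise polar}.

By \eqref{pointwise polar}, the inequality $|K^{(1-\tau)b}|\geq v$ forces
$$\tau\leq Cr(b)^{-(n-1)/(n+1)}v^{-2/(n+1)}.$$
The first estimate in \eqref{weak type} now follows from \eqref{polar} and Theorem \ref{rolling}. Integrating it over $(0,v)$, we obtain the second one.
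\end{proof}

Let $b$ be a normal point. Let $L_{\tau}$ be the linear map which equals $\tau^{-1/2}$ on $N^{\perp}$ and $\tau^{-1}$ on $\R N$. Define the rescaled polar body
$$P(b,\tau):=L_{\tau}^{-1}K^{(1-\tau)b}=\big(L_{\tau}(K-(1-\tau)b)\big)^{\circ}.$$
Since $\tau^{1/p}L_{\tau}\in G$, we have $\nu(tK^{(1-\tau)b})=\nu(t\tau^{-1/p}P(b,\tau))$. Substituting $\tau=t^pw$ in \eqref{polar}, we obtain
\begin{equation}\label{mean formula}
\frac{\bar d_K(t)}{t^p}=\int_{\partial K}\langle b,N\rangle\int_0^{t^{-p}}(1-t^pw)^{n-1}\nu\big(w^{-1/p}P(b,t^pw)\big)dw\,dS(b).
\end{equation}

\begin{lem}\label{limit shape}
Let $b$ be a normal point. There exists a compact convex set $E(b)$ such that $|P(b,\tau)\triangle E(b)|\to0$ as $\tau\to0$. Moreover,
\begin{equation}\label{model integral}
\langle b,N\rangle\int_0^{\infty}\nu\big(w^{-1/p}E(b)\big)dw=a_n\kappa(b)^{1/(n+1)}.
\end{equation}
\end{lem}
\begin{proof}
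Set $\delta=\langle b,N\rangle$. We have $L_{\tau}(\tau b)\to\delta N$. Also, $\tau^{-1}f(\sqrt{\tau}y)\to\frac12\langle Q_by,y\rangle$ locally uniformly. Thus, the convex sets $L_{\tau}(K-(1-\tau)b)$ converge, in the Hausdorff metric inside every ball $RB$, to
$$\Pi=\{y+(\delta-z)N:\ y\in N^{\perp},\ z\geq\tfrac12\langle Q_by,y\rangle\}.$$
The origin is an interior point of $\Pi$. Intersecting such a set with $RB$ moves its polar by at most $1/R$ in the Hausdorff metric. Therefore, $P(b,\tau)$ converges to $E(b):=\Pi^{\circ}$ in the Hausdorff metric and, hence, in measure.

If $\kappa(b)=0$, then $\Pi$ contains a line. In this case, $|E(b)|=0$ and both sides of \eqref{model integral} vanish. If $\kappa(b)>0$, then a computation of the support function of $\Pi$ gives
\begin{equation}\label{E formula}
E(b)=\{0\}\cup\Big\{y+uN:\ y\in N^{\perp},\ u>0,\ \frac{\langle Q_b^{-1}y,y\rangle}{2u}+\delta u\leq1\Big\}.
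\end{equation}
This is an ellipsoid of volume $\omega_n\kappa(b)^{1/2}(2\delta)^{-(n+1)/2}$ whose boundary contains the origin. Hence, $E(b)=g(rB_0)$ for some $g\in G$, where $r^p=\kappa(b)^{1/(n+1)}/(2\delta)$. By \eqref{cn def}, the integral in \eqref{model integral} equals $2a_nr^p$.
\end{proof}

For smooth bodies, this convergence has a rate.

\begin{lem}\label{shape rate}
If $K$ is of class $C^{2,\alpha}_+$, then
$$|P(b,\tau)\triangle E(b)|\leq C\tau^{\alpha/4},\qquad b\in\partial K,\quad 0<\tau\leq1.$$
\end{lem}
\begin{proof}
The sets $E(b)$ are uniformly bounded, and $K^{(1-\tau)b}\subset(\tau r_0)^{-1}B$. Thus, it suffices to consider small $\tau$.

Set $\psi(m)=h_K(m)-\langle m,b\rangle$. For some $c>0$, the homogeneous function $h_K-c|\cdot|$ is convex. Its gradient at $N$ is $b-cN$, and so
$$\psi(m)\geq c(|m|-\langle m,N\rangle).$$
Let $y\in N^{\perp}$, $u\in\R$ and $\xi=uN+\sqrt{\tau}y$. By definition, $y+uN\in P(b,\tau)$ if and only if
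$$F_{\tau}(y,u):=\frac{1-\tau}{\tau}\psi(\xi)+h_K(\xi)\leq1.$$
This inequality implies $|\xi|\leq C$ and $|\xi|-u\leq C\tau$. Hence, $u\geq-C\tau$ and
$$\tau|y|^2=(|\xi|-u)(|\xi|+u)\leq C\tau.$$
Thus, both $P(b,\tau)$ and $E(b)$ lie in $CB\cap\{u\geq-C\tau\}$. The part of this set where $u\leq\tau^{1/4}$ has measure $O(\tau^{1/4})$.

In the remaining part, $\xi=u(N+y')$ with $|y'|\leq C\tau^{1/4}$. By Taylor's formula,
$$\psi(N+y')=\tfrac12\langle Q_b^{-1}y',y'\rangle(1+O(|y'|^{\alpha})),\qquad h_K(N+y')=\delta(1+O(|y'|)),$$
uniformly in $b$, where $\delta=\langle b,N\rangle$. Therefore,
$$F_{\tau}(y,u)=\Big(\frac{\langle Q_b^{-1}y,y\rangle}{2u}+\delta u\Big)(1+O(\tau^{\alpha/4})).$$
The first factor is homogeneous of degree one. By \eqref{E formula}, the corresponding part of $P(b,\tau)\triangle E(b)$ is contained in
$$(1+C\tau^{\alpha/4})E(b)\setminus(1-C\tau^{\alpha/4})E(b).$$
This set has measure $O(\tau^{\alpha/4})$.
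\end{proof}

\begin{prop}\label{mean asymptotics}
For every convex body $K$, we have
$$\lim_{t\to0}t^{-p}\bar d_K(t)=a_n\as(K).$$
If $K$ is of class $C^{2,\alpha}_+$, then $t^{-p}\bar d_K(t)=a_n\as(K)+O(t^{\eta_1})$ for some $\eta_1=\eta_1(n,\alpha)>0$.
\end{prop}
\begin{proof}
By \eqref{pointwise polar}, we have $|P(b,\tau)|\leq Cr(b)^{-(n-1)/2}$. By \eqref{siegel bounds}, the inner integrand in \eqref{mean formula} does not exceed
$$\min\{1,Cr(b)^{-(n-1)/2}w^{-(n+1)/2}\}.$$
The integral of this function over $w>0$ equals $Cr(b)^{-(n-1)/(n+1)}$, which is integrable over $\partial K$ by Theorem \ref{rolling}. The first assertion follows from Lemma \ref{limit shape}, \eqref{siegel bounds} and dominated convergence.

Now let $K$ be of class $C^{2,\alpha}_+$. Extend the inner integrand in \eqref{mean formula} by zero to $w>t^{-p}$. By Lemma \ref{shape rate} and \eqref{siegel bounds}, it differs from $\nu(w^{-1/p}E(b))$ by at most
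$$\min\{1,C(t^pw)^{\alpha/4}w^{-(n+1)/2}\},\qquad w>0.$$
Since $\gamma:=(n+1)/2-\alpha/4>1$, the integral of this function is $Ct^{p\alpha/(4\gamma)}$. It remains to apply \eqref{model integral}.
\end{proof}

\section{The residue formula for arbitrary convex bodies}\label{generic section}

We now show that $d_{K,\Lambda}$ is close to $\bar d_K$ for most lattices. The first lemma says that convex sets of different shapes meet a random lattice almost independently.

\begin{lem}\label{decorrelation}
There exist $\beta>0$ and $C$, depending only on $n$, with the following property. Let $A,R\geq1$. Let $P_1,P_2$ be convex bodies containing the origin, with $A^{-1}\leq|P_i|\leq A$. If $P_2\not\subset R(P_1-P_1)$, then
$$|\Cov(I_{P_1},I_{P_2})|\leq CA^2R^{-\beta}.$$
\end{lem}
\begin{proof}
By John's theorem, there exist $g_i\in G$, $z_i\in\R^n$ and $r_i>0$ such that
$$z_i+r_iB\subset P_i':=g_iP_i\subset z_i+nr_iB,\qquad i=1,2.$$
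Since $0\in P_i'$, we have $P_i'\subset2nr_iB$. Also, $2r_1B\subset P_1'-P_1'$ and $r_2/r_1\leq nA^{2/n}\leq nA$. Set $H=\|g_1g_2^{-1}\|\geq1$. We have
$$g_1P_2\subset2nr_2HB\subset n^2AH\,g_1(P_1-P_1).$$
By the assumption on $P_2$, this implies
\begin{equation}\label{H large}
H\geq R/(n^2A).
\end{equation}

Let $0<\varepsilon\leq1$ and let $g\in G$ satisfy $\|g-1\|\leq\varepsilon$. Then
$$gP_i'\subset P_i'+2nr_i\varepsilon B\subset z_i+(1+2n\varepsilon)(P_i'-z_i).$$
Since $|gP_i'|=|P_i'|$, it follows that $|gP_i'\triangle P_i'|\leq CA\varepsilon$.

Choose a smooth probability density $\chi$ on $G$, supported in $\{\|g-1\|\leq\varepsilon\}$, whose derivatives of order at most $l$ have $L_1$-norm $O(\varepsilon^{-l})$. Set
$$\varphi_i(\Lambda)=\int_G\chi(g)I_{P_i'}(g\Lambda)dg.$$
The functions $\varphi_i$ are smooth, have bounded derivatives, take values in $[0,1]$ and satisfy $\mathcal S_l(\varphi_i)\leq C\varepsilon^{-l}$. By \eqref{siegel bounds}, we have $\|\varphi_i-I_{P_i'}\|_{L_1(X)}\leq CA\varepsilon$.

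Note that $I_{P_i}(\Lambda)=I_{P_i'}(g_i\Lambda)$. Hence, Theorem \ref{mixing} gives
$$|\Cov(I_{P_1},I_{P_2})|\leq CA\varepsilon+|\Cov(\varphi_1(g_1g_2^{-1}\,\cdot),\varphi_2)|\leq CA\varepsilon+C\varepsilon^{-2l}H^{-\beta_0}.$$
Take $\beta=\min\{1,\beta_0/(2l+1)\}$ and $\varepsilon=H^{-\beta}$. The right hand side is then at most $CAH^{-\beta}$, and we conclude by \eqref{H large}.
\end{proof}

The second lemma says that a given shape is taken by $K^x$ only on a small set of points $x$.

\begin{lem}\label{packing}
Let $K$ and $D$ be convex bodies and let $v>0$. We have
$$|\{x\in\inte K:\ K^x\subset D,\ |K^x|\geq v\}|\leq C|D|v^{-2},$$
where $C$ depends only on $n$.
\end{lem}
\begin{proof}
For small $y$, the map $m\mapsto m/(1-\langle m,y\rangle)$ sends $K^x$ onto $K^{x+y}$. Hence,
$$|K^{x+y}|=\int_{K^x}(1-\langle m,y\rangle)^{-n-1}dm.$$
Let $\bar m$ and $\Sigma$ be the averages of $m$ and of $m\otimes m$ over $K^x$. Set $\Phi(x)=\log|K^x|$. Differentiating at $y=0$ and using $\Sigma\geq\bar m\otimes\bar m$, we obtain
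$$\nabla\Phi(x)=(n+1)\bar m,$$
$$D^2\Phi(x)=(n+1)(n+2)\Sigma-(n+1)^2\,\bar m\otimes\bar m\geq(n+1)\Sigma.$$
By Chebyshev's inequality, at least half of the volume of $K^x$ lies in the ellipsoid $\{\langle\Sigma^{-1}m,m\rangle\leq2n\}$. Thus, $|K^x|^2\leq C\det\Sigma\leq C\det D^2\Phi(x)$.

Let $S$ be the set in the statement. The function $\Phi$ is strictly convex, so that $\nabla\Phi$ is injective. For $x\in S$, we have $\bar m\in K^x\subset D$. Therefore,
$$v^2|S|\leq C\int_S\det D^2\Phi(x)dx=C|\nabla\Phi(S)|\leq C|(n+1)D|.$$
\end{proof}

\begin{prop}\label{concentration}
There exists $\eta_0=\eta_0(n)>0$ such that, for every convex body $K$,
$$\int_X|d_{K,\Lambda}(t)-\bar d_K(t)|d\mu(\Lambda)\leq Ct^{p+\eta_0},\qquad 0<t\leq1.$$
\end{prop}
\begin{proof}
Let $A,R\geq1$ be parameters to be chosen below. Set
$$Y=\{x\in\inte K:\ A^{-1}\leq|tK^x|\leq A\},\qquad F(\Lambda)=\int_YI_{tK^x}(\Lambda)dx.$$
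By \eqref{weak type}, we have $|Y|\leq CAt^p$. By \eqref{siegel bounds} and \eqref{weak type},
\begin{equation}\label{truncation}
\int_X|d_{K,\Lambda}(t)-F(\Lambda)|d\mu\leq\int_{K\setminus Y}\min\{1,t^n|K^x|\}dx\leq Ct^pA^{-1/(n+1)}.
\end{equation}

We estimate the variance
$$\Cov(F,F)=\int_Y\int_Y\Cov(I_{tK^x},I_{tK^y})dy\,dx.$$
Fix $x\in Y$ and set $D=R(K^x-K^x)$. By John's theorem,
$$|D|\leq(2nR)^n|K^x|\leq CR^nAt^{-n}.$$
Apply Lemma \ref{packing} with $v=A^{-1}t^{-n}$. It shows that the points $y\in Y$ with $K^y\subset D$ form a set of measure at most $CR^nA^3t^n$. For these points, we bound the covariance by $1$. For all other $y\in Y$, we apply Lemma \ref{decorrelation}. Since $n=p+\sigma$, we arrive at
$$\Cov(F,F)\leq C|Y|R^nA^3t^n+C|Y|^2A^2R^{-\beta}\leq CA^4t^{2p}(R^nt^{\sigma}+R^{-\beta}).$$

Take $R=t^{-\sigma/(n+\beta)}$ and $A=t^{-\gamma}$, where $8\gamma=\sigma\beta/(n+\beta)$. Then $\Cov(F,F)\leq Ct^{2p+4\gamma}$. Together with \eqref{truncation} and the Cauchy--Schwarz inequality, this proves the assertion with $\eta_0=\gamma/(n+1)$.
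\end{proof}

We can now prove the residue formula without any assumption on the boundary.

\begin{thm}\label{main generic}
Let $K\subset\R^n$ be an arbitrary convex body. There exists a set $X_K\subset X$ of full measure with the following properties.
\begin{enumerate}[i)]
\item For every $\Lambda\in X_K$, we have
\begin{equation}\label{d asymptotics}
\lim_{t\to0}t^{-p}d_{K,\Lambda}(t)=a_n\as(K).
\end{equation}
\item For every $\Lambda\in X_K$, the integral \eqref{Z def} converges for $\Re s>\sigma$, and
$$\lim_{s\downarrow\sigma}(s-\sigma)Z_{K,\Lambda}(s)=c_n\as(K).$$
\item For all $\Lambda,\Lambda'\in X_K$, the function $Z_{K,\Lambda}-Z_{K,\Lambda'}$ extends holomorphically to $\Re s>\sigma-\eta_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Set $e_{\Lambda}(t)=t^{-p}|d_{K,\Lambda}(t)-\bar d_K(t)|$ and $t_j=j^{-2/\eta_0}$. Let $X_K$ be the set of all $\Lambda$ such that
$$\sum_{j\geq1}e_{\Lambda}(t_j)<\infty,\qquad \int_0^1e_{\Lambda}(t)t^{-\eta-1}dt<\infty\quad\text{for all rational }\eta<\eta_0.$$
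By Proposition \ref{concentration}, each of these quantities has a finite mean. Hence, $\mu(X_K)=1$.

Let $\Lambda\in X_K$. By Proposition \ref{mean asymptotics}, the relation \eqref{d asymptotics} holds along the sequence $t_j$. Since $d_{K,\Lambda}$ is monotone and $t_j/t_{j+1}\to1$, we obtain i). Assertion ii) follows from Lemma \ref{mellin}. Assertion iii) follows from \eqref{mellin formula}, applied to both lattices with the same $T$, and from the second condition in the definition of $X_K$.
\end{proof}

\section{The pole for positively curved bodies}\label{smooth section}

Theorem \ref{main generic} gives no information on an individual lattice, such as $\Z^n$. For a body of class $C^2_+$, however, a small change of the lattice has only a small effect on $d_{K,\Lambda}$, uniformly in $t$. We derive this from the following inequality.

\begin{lem}\label{comparison}
Let $K,L$ be bodies of class $C^2_+$ with the origin in their interiors, and let $\lambda\geq1$. Suppose that, on the unit sphere,
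\begin{equation}\label{close}
\lambda^{-1}h_K\leq h_L\leq\lambda h_K,\qquad \lambda^{-1}D^2h_K\leq D^2h_L\leq\lambda D^2h_K.
\end{equation}
For every $\Lambda\in X$ and every $t>0$, we have
$$\lambda^{-n}d_{L,\Lambda}(t/\lambda)\leq d_{K,\Lambda}(t)\leq\lambda^nd_{L,\Lambda}(\lambda t).$$
\end{lem}
\begin{proof}
By symmetry, it suffices to prove the first inequality. Parametrise $\inte K\setminus\{0\}$ and $\inte L\setminus\{0\}$ by
$$x=\theta\nabla h_K(N),\qquad y=\theta\nabla h_L(N),\qquad 0<\theta<1,\quad |N|=1.$$
In these coordinates,
$$dx=\theta^{n-1}h_K(N)\det\big(D^2h_K(N)|_{N^{\perp}}\big)d\theta\,dN,$$
and similarly for $dy$. Hence, $dy\leq\lambda^ndx$.

By \eqref{close}, the homogeneous function $f=\lambda h_L-h_K$ is nonnegative and convex. Therefore,
$$f(m)\geq\theta f(m)\geq\theta\langle m,\nabla f(N)\rangle=\langle m,\lambda y-x\rangle,\qquad m\in\R^n.$$
In other words,
$$h_K(m)-\langle m,x\rangle\leq\lambda(h_L(m)-\langle m,y\rangle).$$
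Thus, $\rho_{K,\Lambda}(x)\leq\lambda\rho_{L,\Lambda}(y)$. In particular, $\rho_{L,\Lambda}(y)\leq t/\lambda$ implies $\rho_{K,\Lambda}(x)\leq t$, and the required inequality follows.
\end{proof}

The next theorem, with $\Lambda=\Z^n$, establishes the residue formula conjectured in \cite{KLS}.

\begin{thm}\label{main smooth}
Let $K\subset\R^n$ be a body of class $C^2_+$ and let $\Lambda\in X$ be arbitrary. The relations \eqref{d asymptotics} and \eqref{limit formula} hold. If $K$ is of class $C^{2,\alpha}_+$, then there exists $\eta=\eta(n,\alpha)>0$ such that
\begin{equation}\label{power saving}
d_{K,\Lambda}(t)=a_n\as(K)t^p+O(t^{p+\eta}),\qquad t\to0.
\end{equation}
In this case, $Z_{K,\Lambda}$ extends meromorphically to $\Re s>\sigma-\eta$. Its only singularity there is a simple pole at $\sigma=n(n-1)/(n+1)$, with residue $c_n\as(K)$.
\end{thm}
\begin{proof}
In this proof, the constants may also depend on $\Lambda$. Let $\varepsilon>0$ be small and let $g\in G$ satisfy $\|g-1\|\leq\varepsilon$. For $L=g^TK$, we have
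$$h_L(N)=h_K(gN),\qquad D^2h_L(N)=g^TD^2h_K(gN)g.$$
Both $D^2h_L(N)$ and $D^2h_K(N)$ vanish on $N$, and the latter is uniformly positive on $N^{\perp}$. Hence, \eqref{close} holds with some $\lambda=\lambda(\varepsilon)$ which tends to $1$ as $\varepsilon\to0$. If $K$ is of class $C^{2,\alpha}_+$, we may take $\lambda=1+C\varepsilon^{\alpha}$.

Let $U=\{g\Lambda:\ g\in G,\ \|g-1\|\leq\varepsilon\}$. By Lemma \ref{comparison} and \eqref{equivariance},
$$\lambda^{-n}d_{K,\Lambda'}(t/\lambda)\leq d_{K,\Lambda}(t)\leq\lambda^nd_{K,\Lambda'}(\lambda t),\qquad \Lambda'\in U.$$
The map $g\mapsto g\Lambda$ is a diffeomorphism near the identity, so that $\mu(U)\geq c\varepsilon^{n^2-1}$. Average the last inequalities over $\Lambda'\in U$ and apply Proposition \ref{concentration}. For $t\leq1/\lambda$, we obtain
\begin{equation}\label{sandwich}
\lambda^{-n}\bar d_K(t/\lambda)-C\varepsilon^{1-n^2}t^{p+\eta_0}\leq d_{K,\Lambda}(t)\leq\lambda^n\bar d_K(\lambda t)+C\varepsilon^{1-n^2}t^{p+\eta_0}.
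\end{equation}

Divide \eqref{sandwich} by $t^p$, let $t\to0$ and then let $\varepsilon\to0$. By Proposition \ref{mean asymptotics}, this gives \eqref{d asymptotics}.

If $K$ is of class $C^{2,\alpha}_+$, take $\varepsilon=t^{\eta_0/n^2}$ in \eqref{sandwich}. Then $\varepsilon^{1-n^2}t^{\eta_0}=\varepsilon$. The second part of Proposition \ref{mean asymptotics} yields \eqref{power saving} with $\eta=\min\{\eta_1,\alpha\eta_0/n^2\}$.

The assertions on $Z_{K,\Lambda}$ follow from Lemma \ref{mellin}. The singularity at $\sigma$ is not removable, because $c_n\as(K)>0$.
\end{proof}

We finish this section with an application to the wave fronts. These are the boundaries of the sets
$$K_t:=\{x\in\R^n:\ \langle m,x\rangle\leq h_K(m)-t\ \text{ for all }m\in\Lambda\setminus\{0\}\}.$$
For small $t>0$, the set $K_t$ is a polytope (we recall the reason below). Its lattice surface area is
$$\mathcal A(t):=\sum_F\frac{\operatorname{vol}_{n-1}(F)}{|m_F|}.$$
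Here $F$ runs over the facets of $K_t$, and $m_F\in\Lambda$ is the primitive outer normal of $F$. For smooth planar bodies, the following asymptotics goes back to \cite{KLS}.

\begin{cor}\label{fronts}
Suppose that either $K$ is of class $C^2_+$ and $\Lambda\in X$, or $K$ is an arbitrary convex body and $\Lambda\in X_K$. Then
$$\lim_{t\to0}t^{-(n-1)/(n+1)}\mathcal A(t)=c_n\as(K).$$
\end{cor}
\begin{proof}
The directions of lattice vectors are dense, so that $K_t\subset K$. Let $b\in\partial K$ and let $N$ be an outer normal at $b$. By Dirichlet's theorem, there are nonzero $m\in\Lambda$ arbitrarily close to the ray $\R_+N$. For these $m$, the difference $h_K(m)-\langle m,b\rangle$ is arbitrarily small. Thus, $K_t=\{\rho_{K,\Lambda}\geq t\}$ is a compact subset of $\inte K$.

On $K_{t/2}$, the functions $h_K(m)-\langle m,x\rangle$ tend to infinity with $|m|$, uniformly in $x$. Hence, for all $u$ near $t$, the set $K_u$ is cut out by a fixed finite family of primitive vectors $m$. Differentiating the volume of a polytope with respect to the positions of its bounding hyperplanes, we obtain $\mathcal A(t)=-\frac{d}{dt}|K_t|$.

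By the concavity of $\rho_{K,\Lambda}$ and the Brunn--Minkowski inequality, the function $W(t)=|K|^{1/n}-|K_t|^{1/n}$ is convex for small $t$. Since $|K_t|=|K|-d_{K,\Lambda}(t)$, it follows from \eqref{d asymptotics} that
$$t^{-p}W(t)\to w:=n^{-1}|K|^{1/n-1}a_n\as(K).$$
By convexity, $W'(t)$ lies between the difference quotients over $[(1-\varepsilon)t,t]$ and $[t,(1+\varepsilon)t]$. Letting $t\to0$ and then $\varepsilon\to0$, we obtain $t^{1-p}W'(t)\to pw$. It remains to note that $\mathcal A(t)=n|K_t|^{1-1/n}W'(t)$.
\end{proof}

\section{A counterexample}\label{counter section}

Comparing Theorems \ref{main generic} and \ref{main smooth}, one may ask whether smoothness and strict convexity already exclude exceptional lattices. They do not. Fix an even integer $k>n+1$ and set
$$K=\{x\in\R^n:\ x_1^k+\dots+x_n^k\leq1\},\qquad s_k=(n-1)\Big(1-\frac1k\Big).$$
The body $K$ is strictly convex and has real analytic boundary. Note that $\sigma<s_k<n$.

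\begin{lem}\label{rational cap}
If $\Lambda\in X$ contains a nonzero multiple of $e_n$, then $Z_{K,\Lambda}(s_k)=\infty$.
\end{lem}
\begin{proof}
Let $\lambda e_n\in\Lambda$, $\lambda>0$. Then $\rho_{K,\Lambda}(x)\leq\lambda(1-x_n)$. For $0<u<1$, the section of $K$ by the hyperplane $x_n=1-u$ has volume at least $cu^{(n-1)/k}$. Therefore,
$$Z_{K,\Lambda}(s_k)\geq c\lambda^{s_k-n}\int_0^1u^{s_k-n+(n-1)/k}du=c\lambda^{s_k-n}\int_0^1\frac{du}{u}=\infty.$$
\end{proof}

\begin{thm}\label{counterexample}
For every $n\geq2$, there exist a strictly convex body $K\subset\R^n$ with real analytic boundary and a real number $s>\sigma$ such that the integral \eqref{Z def} diverges for all $\Lambda$ in a dense $G_{\delta}$ subset of $X$. This subset contains $\Z^n$.
\end{thm}
\begin{proof}
Take $K$ as above and $s=s_k$. By Fatou's lemma, the function $\Lambda\mapsto Z_{K,\Lambda}(s)\in(0,\infty]$ is lower semicontinuous. Hence, the set where it is infinite is a $G_{\delta}$ set. By Lemma \ref{rational cap}, this set contains every lattice with a nonzero vector parallel to $e_n$, and in particular $\Z^n$. Any lattice acquires such a vector after an arbitrarily small rotation, and so the set is dense.
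\end{proof}

\end{document}
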